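\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\forces}{\Vdash}
\newcommand{\Ap}{{\rm Ap}}
\newcommand{\W}{{\cal W}}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\Proof}{\noindent {\sc Proof} \hspace{0.2in}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{mainclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{Collapsing a single cardinal using the ideal $I[\lambda]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, whatever the cardinal arithmetic, $\aleph_{n+1}$ can be
collapsed while all other cardinals are preserved, provided that for
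$3\le k\le n$ the ideal $I[\aleph_k]$ contains a stationary set of ordinals
of cofinality $\aleph_{k-1}$. For many finite sets of cardinals, such as
$\{\aleph_3,\aleph_5,\dots,\aleph_{2m+1}\}$, the corresponding statement is
proved in ZFC.
\end{abstract}

The following problem goes back to Abraham \cite{Ab}:
\begin{quote}
Given $n\ge1$, is there a forcing notion that collapses $\aleph_{n+1}$ and
preserves every other cardinal?
\end{quote}
The obvious candidates fail when powers are large. The Levy collapse
$\pre{\aleph_n>}{\aleph_{n+1}}$, like the Cohen forcing $\pre{\aleph_n>}2$,
collapses $2^{\aleph_{n-1}}$ to $\aleph_n$. The same effect appears above a
singular cardinal $\mu$: by Shelah's theorem \cite{Sh595} the product of the
Cohen forcings below $\mu$ adds a generic for $\pre{\mu^+>}2$, and so
collapses $2^\mu$ to $\mu^+$.

We prove that the answer is yes for every $n$, under a weak combinatorial
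hypothesis and with no assumption on cardinal arithmetic. Earlier, Abraham
\cite{Ab} settled the case $n=1$ and Asper\'o \cite{As} the case $n=2$, both
in ZFC, and Todor\v cevi\'c showed that the interval $(\aleph_1,\aleph_n]$
can be collapsed by itself (see \cite[\S1]{As}). These results are instances
of corollary~\ref{cor} below in which the hypothesis is vacuous. For $n\ge3$
we have not been able to remove the hypothesis, so we do not settle the
problem in ZFC.

As in \cite{Sh595}, a generic on a small cardinal is read along a fixed
sequence to produce an object on a larger cardinal. Here the sequence is an
approachable ladder instead of a scale, and the object is a condition
lying in many dense sets. The idea of using the Levy collapse of a model
$L[A]$ enlarged by Cohen generics is Abraham's. That a single generic
suffices is suggested by the theorem that a Cohen real adds a Souslin tree
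(\cite{Sh176}, and the proof in \cite{To}).

In fact we treat arbitrary finite sets of cardinals. For the problem above,
the reader may take $\rho=\theta$ throughout, with $\lambda=\theta^+$ at each
step but the last, where $\lambda=\theta^{++}$. We write $q\ge p$ when $q$ is
stronger than $p$, and $\chi$ is always a sufficiently large regular cardinal.

\begin{definition}
Let $\theta<\kappa$ be infinite regular cardinals.
\begin{enumerate}
\item An ordinal $\delta<\kappa$ of cofinality $\theta$ is approachable by a
sequence $\langle a_\alpha:\alpha<\kappa\rangle$ if there is an increasing
cofinal $c:\theta\to\delta$ such that
$c\rest j\in\{a_\alpha:\alpha<\delta\}$ for all $j<\theta$.
\item $\Ap(\theta,\kappa)$ says that stationarily many $\delta<\kappa$ of
cofinality $\theta$ are approachable by one such sequence. Equivalently,
$I[\kappa]$ contains a stationary set of ordinals of cofinality $\theta$.
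\end{enumerate}
\end{definition}

We need two known facts about this ideal.

\begin{lemma}\label{ap}
Let $\theta<\kappa$ be infinite regular cardinals.
\begin{enumerate}
\item If $\theta^+<\kappa$, then $\Ap(\theta,\kappa)$ holds.
\item If $2^{<\theta}\le\theta^+$, then $\Ap(\theta,\theta^+)$ holds.
\end{enumerate}
\end{lemma}

\Proof (1) is Shelah's theorem \cite[\S1]{Sh420}. For (2), list all of
$\pre{\theta>}{(\theta^+)}$ in length $\theta^+$. Inside any given club choose
an increasing $c$ of length $\theta$ so that each $c(j)$ exceeds the index of
$c\rest j$. \qed

\begin{theorem}\label{main}
Let $\nu$ be an infinite cardinal with $\nu^{<\nu}=\nu$, let $X$ be a finite
nonempty set of positive integers, and let $n=\max X$. Assume:
\begin{itemize}
\item[$(*)$] $\Ap(\nu^{+(k-1)},\nu^{+k})$ holds whenever $2\le k<n$ and
neither $k-1$ nor $k$ is in $X$.
\end{itemize}
Then there is a forcing notion of size at most $\nu^{+n}$ that collapses the
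cardinals $\nu^{+k}$, $k\in X$, and no others. If $\nu=\aleph_0$, it is
enough to assume $(*)$ for $k\ge3$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\Ap(\aleph_{k-1},\aleph_k)$ holds for $3\le k\le n$, then some
forcing notion collapses $\aleph_{n+1}$ and preserves all other cardinals.
\item {\rm(ZFC)} Let $X$ be a finite nonempty set of positive integers which
contains at least one of any two consecutive integers in $[2,\max X]$. Then
some forcing notion collapses the cardinals $\aleph_k$, $k\in X$, and no
others.
\end{enumerate}
\end{corollary}

\Proof Apply theorem~\ref{main} with $\nu=\aleph_0$, taking $X=\{n+1\}$ in
(1). \qed

\begin{remark}
\begin{enumerate}
\item $\Ap(\theta,\theta^+)$ follows from $2^{<\theta}\le\theta^+$, and also
from the weak square $\square^*_\theta$, so it is compatible with arbitrarily
large powers. It is not a theorem of ZFC: Mitchell \cite{Mi} showed, from a
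$\kappa^+$-Mahlo cardinal $\kappa$, that $\Ap(\aleph_1,\aleph_2)$ can fail.
By corollary~\ref{cor}, a counterexample to Abraham's problem would have to
have Mitchell's property at some $\aleph_k$ with $k\ge3$.
\item In the theorem $\nu$ may be any inaccessible cardinal, or the successor
of any singular $\mu$ with $2^\mu=\mu^+$.
\end{enumerate}
\end{remark}

\noindent{\bf Proof of the theorem:}
The last sentence of the theorem rests on the following lemma, which we prove
at the end.

\begin{lemma}\label{omega2}
There is a forcing notion of size $\aleph_2$ that preserves all cardinals and
forces $\Ap(\aleph_1,\aleph_2)$.
\end{lemma}

For the rest we build an iteration in which each initial segment has the
following property.

\begin{definition}\label{cohenlike}
Let $\theta\le\rho$ be infinite cardinals, $\theta$ regular. A forcing notion
$Q$ is $(\theta,\rho)$-Cohen-like if $|Q|\le\rho$ and there is a $Q$-name
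$\dot g$ for a function from $\theta$ to $\rho$ such that:
\begin{itemize}
\item[$(**)$] For every $q\in Q$ there is $j<\theta$ such that, whenever
$j\le j'<\theta$ and $\zeta<\rho$, some $q'\ge q$ forces that $\dot g(i)=0$
for $j\le i<j'$ and that $\dot g(j')=\zeta$.
\end{itemize}
\end{definition}

By $(**)$, $\dot g$ is forced to be onto $\rho$. So $Q$ collapses all
cardinals in $(\theta,\rho]$, and by its size it preserves all cardinals and
cofinalities above $\rho$.

Approachability is used only in the next lemma. It gives a small family of
ladders which can exhaust an elementary submodel from the inside.

\begin{lemma}\label{ladders}
Let $\theta\le\rho$, with $\theta$ regular, and let $\lambda=\rho^{+m}$,
$1\le m<\omega$. Assume $\Ap(\theta,\rho^{+k})$ for $1\le k\le m$. Then there
is a set $\W$ of at most $\lambda$ sequences $w=\langle w_i:i<\theta\rangle$
of functions $w_i:\rho\to\lambda$ with the following property. For every
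$a\in H(\chi)$ there are $w\in\W$ and $N\prec H(\chi)$ such that
\begin{itemize}
\item[(a)] $\rho\cup\{a\}\subseteq N$;
\item[(b)] $w\rest j\in N$ for all $j<\theta$;
\item[(c)] each $\alpha\in N\cap\lambda$ is in $\rng(w_i)$ for all large
enough $i<\theta$.
\end{itemize}
\end{lemma}

\Proof Write $\rho_k=\rho^{+k}$. For $1\le k\le m$ fix a sequence $\bar a^k$
witnessing $\Ap(\theta,\rho_k)$. Let $S_k$ be the stationary set of ordinals
of cofinality $\theta$ approachable by it, with witnesses $c^k_\delta$ for
$\delta\in S_k$. Fix surjections $e^k_\alpha:\rho_{k-1}\to\alpha+1$ for
$\alpha<\rho_k$. Also fix a function assigning to each nonempty
$B\in[\lambda]^{\le\rho}$ a surjection from $\rho$ onto $B$.

Given $(\delta_1,\dots,\delta_m)\in S_1\times\dots\times S_m$ and $i<\theta$,
let $B_i$ be the set of all ordinals
$$(e^m_{\alpha_m}\circ\dots\circ e^1_{\alpha_1})(\zeta),\qquad \zeta<\rho,
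\quad \alpha_k\in\{c^k_{\delta_k}(i'):i'\le i\},$$
and let $w_i$ be the surjection assigned to $B_i$. The sets $B_i$ increase
with $i$. Let $\W$ consist of the sequences $w$ obtained in this way.

Given $a$, choose $N_1\prec\dots\prec N_m\prec N_{m+1}=H(\chi)$ by downward
induction so that, for $1\le k\le m$:
\begin{itemize}
\item $N_k$ contains $a$, $\theta$, $\rho$, the sequences $\bar a^l$ and the
surjections and assignment fixed above;
\item $\delta_k=N_k\cap\rho_k$ is a member of $S_k$;
\item $N_k$ contains all proper initial segments of $c^l_{\delta_l}$ for
$k\le l\le m$.
\end{itemize}
This is possible. Indeed $\rho_k\subseteq N_{k+1}$, so club many
$\delta<\rho_k$ have the form $N'\cap\rho_k$ for some $N'\prec N_{k+1}$
containing any prescribed set of at most $\rho$ members of $N_{k+1}$. Choose
such a $\delta$ in $S_k$. The initial segments of $c^k_\delta$ are then in
$N'$, since they occur in $\bar a^k\rest\delta$.

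Let $N=N_1$, and let $w$ come from $(\delta_1,\dots,\delta_m)$. Then (a) is
clear, and (b) holds because $w\rest j$ is computed from the sequences
$c^k_{\delta_k}\rest j$. For (c), let $\alpha\in N\cap\rho_k$. Then
$\alpha<\delta_k$, so $\alpha\le\alpha_k$ for some
$\alpha_k\in\rng(c^k_{\delta_k})\subseteq N$. Hence
$\alpha=e^k_{\alpha_k}(\beta)$ for some $\beta\in N\cap\rho_{k-1}$. Applying
this for $k=m,\dots,1$ shows that every member of $N\cap\lambda$ is in some
$B_i$. \qed

\begin{definition}\label{setup}
Let $Q$ be $(\theta,\rho)$-Cohen-like, witnessed by $\dot g$, and without loss
of generality $Q\subseteq\rho$. Let $\kappa=\rho^+$, and let $\lambda$ and
$\W$ be as in lemma~\ref{ladders}. We write $G$ for a $Q$-generic filter over
$V$ and $g$ for the value of $\dot g$.
\begin{enumerate}
\item Let $A\subseteq\lambda$ code $Q$, the relation
$q\forces\dot g(i)=\zeta$, and an enumeration of $\W$.
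\item In $V[G]$ let $P=(\pre{\kappa>}\lambda)\cap L[A][G]$, ordered by
inclusion.
\item Let $\langle\tau_\alpha:\alpha<\lambda\rangle\in L[A]$ list all sets
$\tau\subseteq Q\times\kappa\times\lambda$ in $L[A]$ of size less than
$\kappa$. (Recall that $L[A]\models\lambda^{<\lambda}=\lambda$.) We treat
$\tau$ as a name, with
$$\tau[G]=\{(\xi,\eta):(q,\xi,\eta)\in\tau\mbox{ for some }q\in G\}.$$
\item For $s\in P$, $w\in\W$ and $j\le\theta$, define $r(s,w\rest j)=t_j$ by
the following recursion. Let $t_0=s$, take unions at limit steps, and let
$$t_{i+1}=\begin{cases}
\tau_{w_i(\zeta)}[G]&\mbox{if }g(i)=1+\zeta\mbox{ and }
t_i\subseteq\tau_{w_i(\zeta)}[G]\in\pre{\kappa>}\lambda,\\
t_i&\mbox{otherwise.}\end{cases}$$
\end{enumerate}
\end{definition}

Every $t\in P$ is some $\tau_\alpha[G]$. To see this, take a name for $t$ in
$L[A]$, and collect the triples $(q,\xi,\eta)$ with $\xi\in\dom(t)$ such that
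$q$ forces over $L[A]$ that this name is a function sending $\xi$ to $\eta$.
The recursion in (4) takes place in $L[A][G]$, and $\kappa$ is regular in
$V[G]$. Hence $r(s,w\rest j)\in P$ for all $j\le\theta$, and these conditions
increase with $j$.

\begin{mainclaim}\label{claim}
In $V[G]$, the intersection of $\rho$ many dense open subsets of $P$ is dense.
\end{mainclaim}

\begin{fact}\label{next}
$Q*\dot P$ has a dense subset which is $(\kappa,\lambda)$-Cohen-like.
\end{fact}

\Proof The pairs $(q,\tau_\alpha)$ with $q\forces\tau_\alpha\in\dot P$ are
dense, and there are at most $\lambda$ of them. Given such a pair, let
$j<\kappa$ exceed every $\xi$ that occurs as a second coordinate in
$\tau_\alpha$. Let $j\le j'<\kappa$ and $\zeta<\lambda$. Then $q$ forces that
the sequence obtained by continuing $\tau_\alpha$ with zeros up to $j'$, and
then with $\zeta$, is in $\dot P$. So the union of the $P$-generic filter is a
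function from $\kappa$ to $\lambda$, and its name satisfies $(**)$. \qed

The theorem now follows from the main claim. Let $0=k_0<\dots<k_l$ list the
integers in $[0,n)\setminus X$, and put $k_{l+1}=n+1$. For $i\le l$ let
$$\theta_i=\nu^{+k_i},\qquad\rho_i=\nu^{+(k_{i+1}-1)}.$$
The cardinals to be collapsed are exactly those in the intervals
$(\theta_i,\rho_i]$. We define $(\theta_i,\rho_i)$-Cohen-like forcing notions
$Q_i$, each extending the previous one, which preserve all cardinals $\le\nu$
as well as $\theta_0,\dots,\theta_i$.

Let $Q_0=\pre{\nu>}{\rho_0}$. It is ${<}\nu$-closed, and it has size $\rho_0$
by Hausdorff's formula, since $\nu^{<\nu}=\nu$.

Given $Q_i$ with $i<l$, use definition~\ref{setup} with
$$Q=Q_i,\quad\theta=\theta_i,\quad\rho=\rho_i,\quad\kappa=\theta_{i+1},
\quad\lambda=\rho_{i+1}.$$
For this we need $\Ap(\theta_i,\kappa')$ for the cardinals
$\kappa'\in[\kappa,\lambda]$. Lemma~\ref{ap}(1) provides it unless
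$\kappa'=\kappa=\theta_i^+$. In that case $k=k_{i+1}$ satisfies $k<n$ and
$k-1,k\notin X$, so we can use $(*)$ if $k\ge2$, and lemma~\ref{ap}(2) if
$k=1$. Let $Q_{i+1}$ be given by fact~\ref{next}. By the main claim, $P$ adds
no $\rho_i$-sequences of ordinals, so it preserves every cardinal
$\le\theta_{i+1}$ of $V^{Q_i}$.

The forcing notion $Q_l$ has size at most $\nu^{+n}$ and is as required.

Finally suppose that $\nu=\aleph_0$, that $n\ge3$, and that $(*)$ is known
only for $k\ge3$. Force first with the forcing notion of lemma~\ref{omega2}.
It preserves stationary subsets of $\aleph_k$ for $k\ge3$, so all of $(*)$
holds in the extension, and we continue there.

\begin{remark}
If we take $\lambda=\kappa$ at every step, starting from Cohen forcing, no
cardinal is collapsed. So under the hypothesis of corollary~\ref{cor}(1) there
is a cardinal-preserving extension with a forcing notion of size $\aleph_n$
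that adds a new subset of $\aleph_n$ and no shorter sequences. It replaces
$\pre{\aleph_n>}2$ when $2^{\aleph_{n-1}}$ is large.
\end{remark}

\noindent{\bf Proof of the main claim:}
Suppose that $q_0\in Q$ forces that $\sigma\in\dot P$, where $\sigma$ is one of
the $\tau_\alpha$, and that $\dot D_\varepsilon$ is dense and open in $\dot P$
for each $\varepsilon<\rho$. Apply lemma~\ref{ladders} to
$$a=\bigl(A,\ Q,\ \dot g,\ \langle\tau_\alpha:\alpha<\lambda\rangle,\ q_0,\
\sigma,\ \langle\dot D_\varepsilon:\varepsilon<\rho\rangle\bigr)$$
to get $w$ and $N$. For $j\le\theta$ let $\dot r_j$ be a name for
$r(\sigma[G],w\rest j)$. By clause (b) we can take $\dot r_j\in N$ when
$j<\theta$. It suffices to show that
$q_0\forces\dot r_\theta\in\dot D_\varepsilon$ for every $\varepsilon<\rho$.

So let $\varepsilon<\rho$ and $q\ge q_0$. As $\dot D_\varepsilon$ is dense, we
may strengthen $q$ and assume that for some $\alpha<\lambda$,
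$$q\forces\ \dot r_\theta\subseteq\tau_\alpha\in\dot D_\varepsilon.$$
Only now choose $j<\theta$ for $q$ as in $(**)$. The same $q$ forces
$\dot r_j\subseteq\tau_\alpha\in\dot D_\varepsilon$. Since $q$, $\varepsilon$
and $\dot r_j$ are in $N$, there is $\beta\in N\cap\lambda$ such that
$$q\forces\ \dot r_j\subseteq\tau_\beta\in\dot D_\varepsilon.$$
By clause (c), $\beta=w_{j'}(\zeta)$ for some $j'\in[j,\theta)$ and
$\zeta<\rho$. By $(**)$, some $q'\ge q$ forces that $\dot g$ vanishes on
$[j,j')$ and that $\dot g(j')=1+\zeta$. Then $q'$ forces
$\dot r_{j'}=\dot r_j$, and therefore $\dot r_{j'+1}=\tau_\beta$. So
$$q'\forces\ \tau_\beta\subseteq\dot r_\theta.$$
Since $\dot D_\varepsilon$ is open,
$q'\forces\dot r_\theta\in\dot D_\varepsilon$. \qed

\noindent{\bf Proof of lemma~\ref{omega2}:}
Asper\'o's construction \cite{As} also begins with a preparatory forcing on
$\omega_2$, which adds a partial square sequence. We give a different one. It
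combines Abraham's use of Cohen reals with models of size $\aleph_1$ as side
conditions, as in \cite{Mi} and \cite{Ne}.

First add $\aleph_1$ Cohen reals. We may thus assume that there is a nonmeager
set $Z\subseteq\pre\omega\omega$ of size $\aleph_1$.

Fix surjections $e_\delta:\omega_1\to\delta$ for $0<\delta<\omega_2$, and let
$\langle b_\alpha:\alpha<\omega_2\rangle$ list all the sets $e_\delta[\xi]$,
$\xi<\omega_1$. Let $T$ be the set of $\delta<\omega_2$ of cofinality
$\omega_1$ such that $e_\delta[\xi]\in\{b_\alpha:\alpha<\delta\}$ for club many
$\xi<\omega_1$.

The set $T$ is stationary. Given a club $C$, take a continuous $\in$-chain
$\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of
$H(\chi)$ containing $C$ and the list. Then
$\delta=\omega_2\cap\bigcup_\xi N_\xi$ is in $C$ and has cofinality
$\omega_1$. For club many $\xi$ we have $e_\delta[\xi]=N_\xi\cap\omega_2$.
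This set is in $N_{\xi+1}$ and occurs in the list, so it has an index in
$N_{\xi+1}$, that is, below $\delta$. Hence $\delta\in T$.

\begin{definition}
\begin{enumerate}
\item Let $<_\chi$ well-order $H(\chi)$. Let
$\langle M_\delta:\delta<\omega_2\rangle$ be an increasing continuous chain of
elementary submodels of $(H(\chi),\in,<_\chi)$ of size $\aleph_1$ such that
$$\omega_1\cup\{Z,T,\langle b_\alpha:\alpha<\omega_2\rangle\}\subseteq M_0
\quad\mbox{and}\quad
\langle M_\gamma:\gamma\le\delta\rangle\in M_{\delta+1}.$$
Let $M$ be its union, and let
$S=\{\delta\in T:M_\delta\cap\omega_2=\delta\}$, a stationary set.
\item Let $R$ be the set of functions $p\in M$ with countable domain contained
in $S$ such that for each $\delta\in\dom(p)$,
$$p(\delta)\in\pre{\omega_1>}\delta\quad\mbox{and}\quad
p\rest\delta,\ p(\delta)\in M_\delta.$$
We let $p'\ge p$ if $\dom(p)\subseteq\dom(p')$ and
$p(\delta)\subseteq p'(\delta)$ for all $\delta\in\dom(p)$.
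\end{enumerate}
\end{definition}

Clearly $|R|=\aleph_2$. The following is immediate from the definition, since
$\delta\in M_\varepsilon$ and $M_\delta\subseteq M_\varepsilon$ whenever
$\delta<\varepsilon$ are in $S$.

\begin{fact}\label{glue}
Let $\delta\in S$.
\begin{itemize}
\item[(a)] If $p\in R$ and $\delta\in\dom(p)$, then $p\rest\delta$,
$p\rest(\delta+1)$ and $p\rest(\delta,\omega_2)$ are in $R$.
\item[(b)] If $p,p'\in R$, $\max\dom(p)=\delta$ and
$\dom(p')\subseteq(\delta,\omega_2)$, then $p\cup p'\in R$.
\item[(c)] If $p\in R\cap M_\delta$ and
$t\in M_\delta\cap\pre{\omega_1>}\delta$, then $p\cup\{(\delta,t)\}\in R$.
\end{itemize}
\end{fact}

We will show that $R$ adds no $\omega$-sequences of ordinals. Let us first see
that this is enough.

Let $\chi'$ be much larger than $\chi$. Let $N\prec H(\chi')$ contain all the
objects above and a condition $p$, with $N\cap\omega_2=\delta\in S$. Then
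$N\cap M=M_\delta$, and we claim that $p\cup\{(\delta,\emptyset)\}$ is
$N$-generic. Indeed, let $p'$ extend it and let $D\in N$ be dense. Since
$p'\rest\delta\in N$, it has an extension $p''\in D\cap M_\delta$. By
fact~\ref{glue}, $p''\cup p'\rest[\delta,\omega_2)$ is a common extension of
$p'$ and $p''$.

Any given name can be put into such an $N$. So $\omega_2$ is preserved, and
the union $E$ of the domains of the conditions in the generic filter is
stationary. For $\delta\in E$, the union of the $p(\delta)$ is a surjection
$f_\delta:\omega_1\to\delta$ whose proper initial segments are in $M_\delta$.
Let $c(\xi)$ be the least ordinal above $f_\delta(\xi)$ and above all earlier
values of $c$. Then $c$ is increasing and cofinal in $\delta$, and its proper
initial segments are in $M_\delta$ too. Any list of
$M\cap\pre{\omega_1>}{\omega_2}$ in length $\omega_2$ now witnesses
$\Ap(\aleph_1,\aleph_2)$.

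\medskip

To show that no $\omega$-sequences are added, fix a countable
$K\prec H(\chi')$ containing the chain and the other objects fixed above. Let
$\delta\in K\cap S$ and $\beta=\sup(K\cap\delta)$, so $\beta<\delta$. By the
definition of $T$, the set $K\cap\delta=e_\delta[K\cap\omega_1]$ is in
$M_\delta$. Moreover, $K\cap M_\delta$ is the union, over
$\gamma\in K\cap\delta$, of the images of $K\cap\omega_1$ under the
$<_\chi$-least bijections $\omega_1\to M_\gamma$. Therefore
$$K\cap M_\delta,\quad\langle M_\gamma:\gamma\le\beta\rangle,\quad T
\quad\mbox{are all in }M_\delta.\eqno(\dagger)$$

\begin{definition}\label{run}
\begin{enumerate}
\item An interval is a set $I=(\alpha,\delta]$ with $\alpha<\delta$,
$\delta\in K\cap S$ and $\alpha\in(K\cap S)\cup\{0\}$. Let
$$R_I=\{p\in R\cap K:\delta\in\dom(p)\subseteq I\}.$$
We identify $p\in R_I$ with the pair $(p\rest\delta,p(\delta))$. Then $R_I$ is
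definable from $\alpha$ and the objects in $(\dagger)$, so $R_I\in M_\delta$.
Let $\langle v_k:k<\omega\rangle$ and $\langle\varepsilon_k:k<\omega\rangle$
be the $<_\chi$-least enumerations of $R_I$ and of $K\cap\delta$.
\item We view a real $x\in\pre\omega\omega$ as a sequence
$\langle x_n:n<\omega\rangle$ of reals. For $u\in R_I$ we define, by recursion
on $\delta$, a filter $F(I,u,x)$ on $R_I$ and a function $u^*(I,u,x)$.

Start with $u_0=u$ and $\alpha_0=\alpha$. At stage $n$ we have $u_n\in R_I$
and $\alpha_n<\delta$. The set $(\alpha,\alpha_n]$ has been divided into
finitely many intervals $J$, whose right endpoints are in $\dom(u_n)$. Each
$J$ carries a filter $F_J$ with $u_n\rest J\in F_J$, and a function $u^*_J$.
\begin{itemize}
\item Let $v=v_{x_0(n)}$. If $v\ge u_n$ and $v\rest J\in F_J$ for all these
$J$, let $u_{n+1}=v$. Otherwise let $u_{n+1}=u_n$.
\item Let $\alpha_{n+1}$ be the largest member of
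$\{\alpha_n\}\cup(\{\varepsilon_0,\dots,\varepsilon_n\}\cap\dom(u_{n+1}))$.
\item If $\alpha_{n+1}>\alpha_n$, add the interval
$J=(\alpha_n,\alpha_{n+1}]$, with
$$F_J=F(J,u_{n+1}\rest J,x_{n+1}),\qquad
u^*_J=u^*(J,u_{n+1}\rest J,x_{n+1}).$$
\end{itemize}
Let $F(I,u,x)$ be the filter generated by the $u_n$. Let $u^*(I,u,x)$ be the
union of all the $u^*_J$, extended by the value $\bigcup_nu_n(\delta)$ at
$\delta$.
\end{enumerate}
\end{definition}

\begin{fact}\label{bound}
If $x\in M_0$, then $u^*(I,u,x)$ is a condition of $R$, with domain contained
in $I$ and containing $\delta$, which extends every member of $F(I,u,x)$.
\end{fact}

\Proof By induction on $\delta$; note that each $x_n$ is in $M_0$. Write
$u^*=u^*(I,u,x)$. Each $u^*\rest(\alpha,\alpha_n]$ is a finite union of
conditions $u^*_J$ on consecutive intervals, so it is a condition by
fact~\ref{glue}(b). This verifies the requirement on a condition at every
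point of $\dom(u^*)\cap\delta$.

The whole recursion is definable in $(H(\chi),\in,<_\chi)$ from $\alpha$, $u$,
$x$ and the objects in $(\dagger)$. So $u^*\rest\delta$ and $u^*(\delta)$ are
in $M_\delta$, and $u^*\in R$.

Every ordinal in $\dom(u_n)\cap\delta$ eventually falls into some $J$. For all
large $n$ we have $u_n\rest J\in F_J$, hence $u_n\rest J\le u^*_J$ by
induction. So $u^*\ge u_n$ for all $n$. \qed

\begin{fact}\label{generic}
If $D\subseteq R_I$ is dense, then $F(I,u,x)$ meets $D$ for comeager many $x$.
\end{fact}

\Proof By induction on $\delta$. The relation $v\in F(I,u,x)$ is Borel in $x$,
so we may use the Kuratowski--Ulam theorem.

The induction hypothesis extends to finite products. That is, let
$J_1,\dots,J_l$ be intervals ending below $\delta$, let $y_k\in R_{J_k}$, and
let $D'\subseteq\prod_kR_{J_k}$ be dense. Then $\prod_kF(J_k,y_k,z_k)$ meets
$D'$ for comeager many $(z_1,\dots,z_l)$. For example, let $l=2$. For each of
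the countably many $b_0\in R_{J_2}$, the set of $a$ such that $(a,b)\in D'$
for some $b\ge b_0$ is dense. So for comeager many $z_1$ the set
$$\{b:(a,b)\in D'\mbox{ for some }a\in F(J_1,y_1,z_1)\}$$
is dense, and then it is met by $F(J_2,y_2,z_2)$ for comeager many $z_2$. The
general case follows by repeating this argument.

Let $u'\in R_I$, and let $\bar J=(J_1,\dots,J_l)$ be consecutive intervals
starting at $\alpha$, whose right endpoints are in $\dom(u')\cap\delta$. Let
$D(u',\bar J)$ consist of
\begin{itemize}
\item the tuples $\langle v\rest J_k:k\le l\rangle$ with $v\in D$ and
$v\ge u'$, and
\item the tuples incompatible with $\langle u'\rest J_k:k\le l\rangle$.
\end{itemize}
This set is dense in $\prod_kR_{J_k}$. Indeed, by fact~\ref{glue} any tuple
above $\langle u'\rest J_k:k\le l\rangle$ can be glued to the remaining part
of $u'$, and the result can be extended into $D$.

There are only countably many choices of $u'$, $\bar J$, $y_k\in R_{J_k}$ and
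distinct $n_k\ge1$. So for comeager many $(x_1,x_2,\dots)$, the filter
$\prod_kF(J_k,y_k,x_{n_k})$ meets $D(u',\bar J)$ for all these choices. Fix
such $x_1,x_2,\dots$.

Any value of $x_0\rest n$ now determines $u_n$, the intervals $\bar J$ present
at stage $n$, and their filters. The product of these filters contains
$\langle u_n\rest J_k:k\le l\rangle$ and meets $D(u_n,\bar J)$. So there is
$v\in D$ with $v\ge u_n$ and $v\rest J_k\in F_{J_k}$ for all $k$. If $x_0(n)$
is an index of $v$, then $u_{n+1}=v$. Thus $F(I,u,x)$ meets $D$ for all $x_0$
in a dense open set. \qed

Finally, let $p\in R$, and let $D_n\subseteq R$ be dense and open for
$n<\omega$. Choose $N\prec H(\chi')$ as before, containing $p$ and all the
$D_n$, with $N\cap\omega_2=\delta\in S$. Choose $K$ so that it also contains
$\delta$, $p$ and all the $D_n$. Let $I=(0,\delta]$ and
$u=p\cup\{(\delta,\emptyset)\}$.

Every member of $R\cap M_\delta$ has an extension in $D_n\cap M_\delta$, by the
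elementarity of $N$. So by the elementarity of $K$ and fact~\ref{glue}(c), the
set $\{v\in R_I:v\rest\delta\in D_n\}$ is dense in $R_I$. As $Z$ is nonmeager,
fact~\ref{generic} gives $x\in Z$ such that $F(I,u,x)$ meets all these sets.
Since $Z\subseteq M_0$, fact~\ref{bound} shows that $u^*(I,u,x)\rest\delta$ is
a condition extending $p$ and lying in every $D_n$. Hence $R$ adds no
$\omega$-sequences of ordinals. This completes the proof of the lemma and of
the theorem. \qed

\begin{thebibliography}{9}

\bibitem{Ab} U.~Abraham, On forcing without the continuum hypothesis,
{\em J. Symbolic Logic} 48 (1983).

\bibitem{As} D.~Asper\'o, A forcing notion collapsing $\aleph_3$ and
preserving all other cardinals, {\em J. Symbolic Logic} 83 (2018).

\bibitem{Mi} W.~J.~Mitchell, $I[\omega_2]$ can be the nonstationary ideal on
${\rm Cof}(\omega_1)$, {\em Trans. Amer. Math. Soc.} 361 (2009);
arXiv:math/0407225.

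\bibitem{Ne} I.~Neeman, Forcing with sequences of models of two types,
{\em Notre Dame J. Formal Logic} 55 (2014).

\bibitem{Sh176} S.~Shelah, Can you take Solovay's inaccessible away?,
{\em Israel J. Math.} 48 (1984).

\bibitem{Sh420} S.~Shelah, Advances in cardinal arithmetic, arXiv:0708.1979.

\bibitem{Sh595} S.~Shelah, Embedding Cohen algebras using pcf theory,
arXiv:math/9508201.

\bibitem{To} S.~Todor\v cevi\'c, Partitioning pairs of countable ordinals,
{\em Acta Math.} 159 (1987).

\end{thebibliography}

\end{document}
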